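\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\spin}[1]{\mathsf{Spin}_{#1}}
\newcommand{\su}[1]{\mathsf{SU}_{#1}}
\newcommand{\Sp}[1]{\mathsf{Sp}_{#1}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title[Positive $\Ric_2$ curvature via Clifford multiplication]
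{Positive $\mathrm{\bf Ric}_{\bf 2}$ curvature on products of spheres and their quotients via Clifford multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of DeVito, Dom\'{\i}nguez-V\'azquez, Gonz\'alez-\'Alvaro and Rodr\'{\i}guez-V\'azquez that $\sph^6\times\sph^7$, $\sph^7\times\sph^7$ and infinitely many of their quotients admit metrics of $\Ric_2>0$, including its topological assertions. The metric is a single Cheeger deformation of the product of the unit spheres in the vector and spinor representations of $\spin{n}$. One parity argument controls its flat planes for $n=3,4,7,8$ at once.
\end{abstract}

\maketitle

\section*{Introduction}

A Riemannian manifold has \emph{positive second intermediate Ricci curvature}, written $\Ric_2>0$, if $\sec(v,w_1)+\sec(v,w_2)>0$ for all orthonormal tangent vectors $v,w_1,w_2$. In the chain of conditions $\Ric_k>0$ leading from positive sectional curvature to positive Ricci curvature, this is the first step, and closed examples are hard to find. Wilking observed that $\sph^3\times\sph^3$, $\sph^2\times\sph^3$ and $\sph^2\times\sph^2$ are examples; see \cite[Remark~1.3]{DGM}.

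In 2024, DeVito, Dom\'{\i}nguez-V\'azquez, Gonz\'alez-\'Alvaro and Rodr\'{\i}guez-V\'azquez \cite{DDGR} found examples in dimensions $10$ to $14$. The purpose of this article is to give a simpler proof of their main results, which are Theorems~\ref{theo:short}, \ref{theo:main} and \ref{theo:finite} below.

\begin{theo}\label{theo:short}
Every dimension from $10$ to $14$ contains a closed simply connected manifold of $\Ric_2>0$ whose rational homotopy type is not that of a compact rank one symmetric space, of the Wallach space $\Sp{3}/\Sp{1}^3$, or of a Bazaikin space. Dimension $13$ contains infinitely many such manifolds, no two of them homeomorphic.
\end{theo}

The excluded spaces are the simply connected manifolds of these dimensions that were known to have $\sec>0$ when \cite{DDGR} appeared. We name them because that list is changing: Li and Petersen \cite{LP} have just announced $\sec>0$ on $\sph^7\times\sph^7$. Theorem~\ref{theo:short} is a consequence of the following more precise statement.

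\begin{theo}\label{theo:main}
For $k\in\{6,7\}$, there are metrics of $\Ric_2>0$ on:
\begin{enumerate}[label=\rm(\arabic*)]
\item the product $\sph^k\times\sph^7$;
\item a quotient of $\sph^k\times\sph^7$ by a free $\su{2}$-action, which has the integral cohomology ring of $\sph^k\times\sph^4$ but not its homotopy type;
\item a quotient of $\sph^k\times\sph^7$ by a free circle action, which has the integral cohomology ring of $\sph^k\times\CP^3$ but not its homotopy type.
\end{enumerate}
For $k=7$ there are infinitely many pairwise non-homeomorphic quotients as in {\rm(3)}.
\end{theo}

The same metrics have finite quotients on which positive sectional curvature is obstructed.

\begin{theo}\label{theo:finite}
For every $\ell\geq 1$, each of the dimensions $5$, $6$, $13$ and $14$ contains a closed manifold with fundamental group $\Z_2\times\Z_\ell$ which admits a metric of $\Ric_2>0$ and admits no metric of $\sec>0$.
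\end{theo}

\section{Summary of results}

\subsection{The examples}\label{subsec:examples}

Let $n\in\{3,4,7,8\}$ and $V=\R^n$. Let $\Cl_n$ be the Clifford algebra of $V$, with $v^2=-|v|^2$, and let $\Cl_n^0\supset\spin{n}$ be its even part. Recall from \cite[Chapter~I]{LM} that
\[
\Cl_3^0\cong\HH,\qquad \Cl_4^0\cong\HH\oplus\HH,\qquad \Cl_8^0\cong \mathrm{M}_8(\R)\oplus \mathrm{M}_8(\R).
\]
So $\Cl_4^0$ has a real module $W$ of dimension $4$, and $\Cl_8^0$ has one of dimension $8$. For $n=3$ and $n=7$ we use the restrictions of these modules. In each case
\begin{equation}\label{eq:dim}
\dim W\leq n+1 .
\end{equation}
Fix a $\spin{n}$-invariant inner product on $W$. The group $\spin{n}$ acts on $V$ by conjugation and on $W$ by multiplication, and hence on the product of unit spheres
\[
M_n=\sph(V)\times\sph(W).
\]
For $n=3,4,7,8$ this is $\sph^2\times\sph^3$, $\sph^3\times\sph^3$, $\sph^6\times\sph^7$ and $\sph^7\times\sph^7$, respectively. All the curvature statements above come from the following result.

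\begin{theo}\label{theo:metric}
The Cheeger deformation of the round product metric on $M_n$ along $\spin{n}$ has $\Ric_2>0$. It is invariant under $\spin{n}$ and under the antipodal map of each factor.
\end{theo}

It is classical that the actions on $M_7$ and $M_8$ are transitive, with $M_7=\spin{7}/\su{3}$ and $M_8=\spin{8}/\mathsf{G}_2$; see \cite[Sections~5 and~6]{Kerr}. Thus these two metrics are homogeneous, as are those of \cite{DDGR}. Transitivity plays no role in the proof.

\subsection{Submersion metrics and earlier work}

In \cite{DDGR} the two products are viewed as homogeneous bundles over $\sph^7$. The proof there extends Wallach's theorem on fat bundles, using a description of flat planes due to Eschenburg and to DeVito and Nance. Its hypotheses are then checked separately for $\g{su}_3\subset\g{g}_2\subset\g{so}_7$ and $\g{g}_2\subset\g{so}_7\subset\g{so}_8$ with explicit matrices.

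We start from the product metric instead. Its flat planes at a point $(p,s)$ are spanned by a vector $x$ tangent to the first sphere and a vector $y$ tangent to the second. Lemma~\ref{lem:key} shows that such a plane can stay flat under the deformation only if $y$ is a multiple of the Clifford product $pxs$. So each of the two directions determines the other, and this gives $\Ric_2>0$. The lemma uses only the Clifford relations and \eqref{eq:dim}.

The general strategy is not new. The deformation is due to Cheeger \cite{Ch}. It was applied to a diagonal action by M\"uter on $\sph^2\times\sph^2$ (see \cite{Zi}) and by Wilking on $\sph^3\times\sph^3$. Mouill\'e's preprint \cite{Mo} seeks $\Ric_2>0$ on products of homogeneous spaces by counting the surviving mixed planes, as we do. Its argument concerns nested isotropy groups, which do not occur in $M_7$ or $M_8$, and none of its results is used here. Li and Petersen \cite[Section~2]{LP} begin with two successive Cheeger deformations of $\sph^7\times\sph^7$, using the same representation on both factors, and find the flat planes with octonions. They then pass to $\sec>0$ by a delicate perturbation. Their main theorems do not address $\sph^6\times\sph^7$ or the quotients in Theorem~\ref{theo:main}. What we add is the use of the pair $(V,W)$ for the deformation, together with Lemma~\ref{lem:key}. We do not claim that the resulting metrics are new.

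\subsection{Free actions and topology}

Our free actions are among those found in \cite{DDGR}, and two of the quotients of $\sph^7\times\sph^7$ were studied earlier by Kerin \cite{Kerin}. The idea of distinguishing the quotients by $p_1$ also comes from these papers. In \cite{DDGR} the actions are obtained from a maximal torus computed by octonionic triality, and $p_1$ is obtained from a biquotient spectral sequence. Here the weights are read off in the Clifford algebra, and $p_1$ is read off from the inclusion $M_n\subset V\oplus W$.

The article \cite{DDGR} also contains a general theorem on intermediate fatness and classifications of triples, isometry groups and free actions. These are not needed for Theorems~\ref{theo:short}, \ref{theo:main} and \ref{theo:finite}, and we neither use nor reprove them.

\subsection*{Organization of the paper}

Sections~\ref{sec:centralizers} and~\ref{sec:metrics} prove Theorem~\ref{theo:metric}. Section~\ref{sec:actions} gives the free actions, and Section~\ref{sec:topology} proves Theorems~\ref{theo:short} and~\ref{theo:main}. Theorem~\ref{theo:finite} is proved in Section~\ref{sec:finite}.

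\section{Commuting pairs in the spin algebra}\label{sec:centralizers}

Write $G=\spin{n}$ and $M=M_n$. If $e_1,\dots,e_n$ is an orthonormal basis of $V$, the Lie algebra $\g{g}\subset\Cl_n^0$ of $G$ has the basis $e_ie_j$, $i<j$. Let $Q$ be the inner product which makes this basis orthonormal. It is the standard inner product of $\Lambda^2V\cong\g{g}$, so it is $\mathrm{Ad}$-invariant and independent of the choice of the $e_i$. An element $A\in\g{g}$ acts on $V$ by $v\mapsto[A,v]$ and on $W$ by the skew-symmetric map $w\mapsto Aw$.

Fix $m=(p,s)\in M$, so that $T_mM=p^\perp\oplus s^\perp$. For $x\in p^\perp$ we have $px\in\g{g}$ and $(px)^2=-|x|^2$. Since $px$ is skew-symmetric on $W$, the formula
\[
\varphi(x)=pxs
\]
defines a linear isometric embedding $\varphi\colon p^\perp\to s^\perp$. Let $\mu\colon T_mM\to\g{g}$ be the adjoint of the infinitesimal action:
\begin{equation}\label{eq:mu}
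Q(\mu(x,y),A)=\langle x,[A,p]\rangle+\langle y,As\rangle\qquad\text{for all }A\in\g{g}.
\end{equation}

\begin{lemma}\label{lem:key}
Let $x\in p^\perp$ be a unit vector and let $y\in s^\perp$. If $[\mu(x,0),\mu(0,y)]=0$, then $y$ is a multiple of $\varphi(x)$.
\end{lemma}

\begin{proof}
Put $J=px$, an orthogonal complex structure on $W$. Take a basis with $e_1=p$ and $e_2=x$. Then $[e_1e_j,p]=2e_j$ for $j>1$ and $[e_ie_j,p]=0$ for $1<i<j$, so $\mu(x,0)=2J$. By \eqref{eq:mu} and the hypothesis,
\begin{equation}\label{eq:perp}
\langle y,[J,A]s\rangle=Q(\mu(0,y),[J,A])=-Q([J,\mu(0,y)],A)=0\qquad\text{for all }A\in\g{g}.
\end{equation}
Let $z\in V$ be orthogonal to $p$ and $x$. Then $A=pz$ anticommutes with $J$, and $JA=xz$ lies in $\g{g}$. Hence $[J,A]=2JA$ and $[J,JA]=-2A$. Applying \eqref{eq:perp} to $A$ and to $JA$, we see that $y$ is orthogonal to
\[
U=U_0+JU_0,\qquad\text{where}\quad U_0=\{\varphi(z): z\perp p,x\}.
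\]

The space $U_0$ has dimension $n-2$, and it is orthogonal to the $J$-invariant plane $E=\spann\{s,Js\}=\spann\{s,\varphi(x)\}$. Therefore $U\subset E^\perp$, with real codimension at most $(\dim W-2)-(n-2)\leq1$ by \eqref{eq:dim}. This codimension is even, because $U$ and $E^\perp$ are both $J$-invariant. So $U=E^\perp$ and $y\in E$. As $y\perp s$, the lemma follows.
\end{proof}

\section{Submersion metrics}\label{sec:metrics}

We use O'Neill's inequality \cite{ON}: under a Riemannian submersion, the sectional curvature of a plane in the base is at least that of its horizontal lift. In particular, $\Ric_2>0$ passes to any base of dimension at least $3$.

Give $G\times M$ the product of the bi-invariant metric $Q$ and the two unit round metrics. The action $b\cdot(a,m)=(ba,bm)$ of $G$ is free and isometric, and its orbits are the fibers of
\[
\pi\colon G\times M\to M,\qquad \pi(a,m)=a^{-1}m.
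\]
The \emph{Cheeger deformation} is the metric $q$ on $M$ for which $\pi$ is a Riemannian submersion.

\begin{proof}[Proof of Theorem~\ref{theo:metric}]
For $c\in G$, the isometry $(a,m)\mapsto(ac^{-1},m)$ covers $m\mapsto cm$. If $\sigma$ is the antipodal map of one factor of $M$, the isometry $(a,m)\mapsto(a,\sigma m)$ covers $\sigma$. This proves the invariance statements.

At $(1,m)$ the vertical space is $\{(A,A\cdot m):A\in\g{g}\}$. By \eqref{eq:mu}, the horizontal space is $\{(-\mu(v),v):v\in T_mM\}$. Thus $Cv=d\pi(-\mu(v),v)$ defines a linear automorphism $C$ of $T_mM$. For $v=(x,y)$ and $v'=(x',y')$, O'Neill's inequality reads
\[
R_q(Cv,Cv',Cv',Cv)\;\geq\;\tfrac14\,\big|[\mu(v),\mu(v')]\big|^2+|x\wedge x'|^2+|y\wedge y'|^2 .
\]
In particular $q$ has $\sec\geq0$.

Suppose that $P\subset T_mM$ is a plane and that $C(P)$ is flat. The last two terms vanish on $P$, so the projections of $P$ to $p^\perp$ and to $s^\perp$ have dimension at most one. Hence $P$ has a basis $(x,0),(0,y)$ with $|x|=1$. The first term vanishes too, and Lemma~\ref{lem:key} shows that $P$ equals
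\[
P_x=\spann\{(x,0),(0,\varphi(x))\}.
\]
Since $\varphi$ is injective, $P_x\cap P_{x'}=0$ whenever $x$ and $x'$ are linearly independent. So two distinct flat planes of $q$ never share a line. If $v,w_1,w_2$ are $q$-orthonormal, it follows that the non-negative numbers $\sec(v,w_1)$ and $\sec(v,w_2)$ are not both zero.
\end{proof}

\section{Free actions}\label{sec:actions}

In this section and the next, $n\in\{7,8\}$ and $e_1,\dots,e_n$ is the standard basis of $V$. A circle $\R/2\pi\Z$ acts \emph{with weights} $(c_1,c_2,\dots)$ if it rotates mutually orthogonal planes through the angles $c_i\theta$ and fixes their orthogonal complement. The elements $J_i=e_{2i-1}e_{2i}$ commute and square to $-1$, and $\exp(\theta J_i)$ rotates the plane $\spann\{e_{2i-1},e_{2i}\}\subset V$ through the angle $2\theta$.

\subsection{The Hopf actions}\label{subsec:hopf}

The vectors $e_1,e_2,e_3$ determine a subalgebra $\Cl_3^0\cong\HH$ of $\Cl_n^0$, whose unit sphere is $\spin{3}\cong\su{2}$. As a module over this division algebra, $W$ is $\HH^2$. So $\spin{3}$ acts on $\sph(W)$ by the Hopf action, and therefore freely on $M$. As representations of $\spin{3}$,
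\begin{equation}\label{eq:su2}
V\cong\g{spin}_3\oplus\R^{n-3},\qquad W\cong\HH\oplus\HH ,
\end{equation}
where $\R^{n-3}$ is trivial. The circle $L_0=\{\exp(\theta J_1)\}<\spin{3}$ also acts freely on $M$. It has the single non-zero weight $2$ on $V$, and weights $(1,1,1,1)$ on $W$.

\subsection{An infinite family of circle actions}

Let $n=8$. The central element $J_1J_2J_3J_4$ of $\Cl_8^0$ acts as $1$ on one of the two $8$-dimensional modules and as $-1$ on the other. We take $W$ to be the first. For an integer $t\geq0$ put
\[
Z_t=J_1+\tfrac{3t}{2}\,(J_1+J_2+J_3+J_4),\qquad L_t=\{\exp(\theta Z_t):\theta\in\R\}.
\]

\begin{proposition}\label{prop:circles}
The group $L_t$ is a circle with weights $(3t+2,3t,3t,3t)$ on $V$ and $(6t+1,1,1,1)$ on $W$. It acts freely on $M_8$.
\end{proposition}

\begin{proof}
The weights on $V$ are clear. The commuting involutions $J_1^{-1}J_i$, $i=2,3,4$, have product $1$ on $W$. So $W$ is the sum of four subspaces, on which $(J_2,J_3,J_4)=(\varepsilon_2,\varepsilon_3,\varepsilon_4)J_1$ for signs with $\varepsilon_2\varepsilon_3\varepsilon_4=1$. The elements $e_3e_5$, $e_3e_7$ and $e_5e_7$ permute these subspaces transitively, so each is a plane. The sum $J_1+J_2+J_3+J_4$ equals $4J_1$ on one plane and vanishes on the other three. This gives the weights on $W$. Since $G$ acts faithfully on $V\oplus W$, it follows that $L_t=\R/2\pi\Z$.

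If $\exp(\theta Z_t)$ fixes a point of $M_8$, then $a\theta,b\theta\in2\pi\Z$ for some weight $a$ of $V$ and some weight $b$ of $W$. But $a$ and $b$ are coprime, since $\gcd(3t,6t+1)=1$ and $\gcd(3t+2,6t+1)=\gcd(3t+2,3)=1$. Hence $\theta\in2\pi\Z$.
\end{proof}

\section{The topology of the quotients}\label{sec:topology}

Let $L$ be one of the groups of Section~\ref{sec:actions}: either $\spin{3}$, or $L_t$ with $t=0$ if $n=7$. Put $k=n-1$ and $N=M/L$, a closed simply connected manifold. Set
\[
(d,r,B)=(2,3,\CP^3)\ \text{ if }L=L_t,\qquad (d,r,B)=(4,1,\sph^4)\ \text{ if }L=\spin{3}.
\]
Then $M\to N$ is an oriented $\sph^{d-1}$-bundle and $\dim N=k+dr$. Let $u\in H^d(N)$ be its Euler class. Cohomology has integer coefficients.

\begin{proposition}\label{prop:ring}
There is a class $\xi\in H^k(N)$ such that
\[
H^*(N)=\Z[u,\xi]/(u^{r+1},\xi^2)\cong H^*(\sph^k\times B).
\]
\end{proposition}

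\begin{proof}
Let $k=7$, so that $M$ is $6$-connected. By the Gysin sequence of $M\to N$, for $j\leq6$ the group $H^j(N)$ is infinite cyclic on $u^{j/d}$ if $d$ divides $j$, and is zero otherwise. The same sequence embeds $H^7(N)$ in $H^7(M)$, so $H^7(N)$ is torsion-free. Hence $H_j(N)$ is free for $j\leq6$. Since $dr\leq6$, Poincar\'e duality determines the remaining groups: for $j\geq7$, the group $H^j(N)$ is $\Z$ if $j=7+di$ with $0\leq i\leq r$, and is zero otherwise. Let $\xi$ generate $H^7(N)$. By duality $\xi u^r$ generates the top group, so $\xi u^i$ generates $H^{7+di}(N)$. Finally, $u^{r+1}\in H^8(N)=0$ and $\xi^2\in H^{14}(N)=0$.

Let $k=6$. Now $L$ acts on $\sph(W)$ by a Hopf action, so $N$ is an $\sph^6$-bundle over $\sph(W)/L=B$, and $u$ is the pullback of a generator of $H^d(B)$. Since $L$ fixes $\spann\{e_6,e_7\}$ pointwise, the vectors $e_7$ and $-e_7$ define disjoint, homotopic sections. Their common Poincar\'e dual $\xi$ satisfies $\xi^2=0$ and restricts to a generator on each fiber. The Leray--Hirsch theorem gives the result.
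\end{proof}

\begin{proposition}\label{prop:p1}
We have $p_1(M/L_t)=(72t^2+24t+8)\,u^2$ and $p_1(M/\spin{3})=\pm4u$.
\end{proposition}

\begin{proof}
For a representation $F$ of $L$, let $\overline F=M\times_LF$ be the associated bundle over $N$. Let $\g{l}$ be the Lie algebra of $L$. The normal bundle of $M\subset V\oplus W$ is trivialized by the invariant fields $(p,0)$ and $(0,s)$, and the bundle tangent to the $L$-orbits is $M\times\g{l}$. Dividing by $L$ gives the standard splitting (cf.~\cite{Sz})
\[
TN\oplus\overline{\g{l}}\oplus\R^2\cong\overline V\oplus\overline W .
\]
As $H^4(N)$ is torsion-free, $p_1$ is additive on direct sums.

For $L=L_t$ the bundle $\overline{\g{l}}$ is trivial, and a plane of weight $c$ contributes $c^2u^2$. The sum of the squares of the weights is
\[
(3t+2)^2+3(3t)^2+(6t+1)^2+3=72t^2+24t+8 ,
\]
and this includes the case $n=7$, $t=0$.

For $L=\spin{3}$, the term $\overline{\g{l}}$ cancels against $\overline V$ by \eqref{eq:su2}, leaving $p_1(N)=2p_1(\overline{\HH})$. The $\su{2}$-bundle $\overline\HH$ has sphere bundle $M\to N$, so $c_1(\overline\HH)=0$ and $c_2(\overline\HH)=\pm u$. Thus $p_1(\overline\HH)=c_1^2-2c_2=\mp2u$.
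\end{proof}

We need two classical facts about a map $f\colon X\to Y$ of closed oriented smooth manifolds. If $f$ is a homotopy equivalence, then $f^*p_1(Y)\equiv p_1(X)$ modulo $3$, by a theorem of Wu; see \cite[\S19]{MS}. If $f$ is a homeomorphism, then $f^*p_1(Y)=p_1(X)$ rationally, by a theorem of Novikov \cite{Nov}.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Theorem~\ref{theo:metric} and O'Neill's inequality, $M$ and all the quotients $N$ have metrics of $\Ric_2>0$. Proposition~\ref{prop:ring} gives the cohomology rings.

We have $p_1(\sph^k\times\sph^4)=0$, whereas $\pm4u\not\equiv0\pmod 3$. So $M/\spin{3}$ is not homotopy equivalent to $\sph^k\times\sph^4$. Next, $p_1(\sph^k\times\CP^3)=4h^2$, where $h$ generates $H^2$. A homotopy equivalence $M/L_t\to\sph^k\times\CP^3$ would pull $h$ back to $\pm u$, and hence $4h^2$ back to $4u^2$. This is impossible, because $72t^2+24t+8\not\equiv4\pmod3$.

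A homeomorphism between two of the manifolds $M_8/L_t$ likewise preserves $u^2$, so it preserves the integer $72t^2+24t+8$. This integer is strictly increasing in $t\geq0$, so the manifolds $M_8/L_t$ are pairwise non-homeomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:short}]
In dimensions $10,11,12,13,14$ take, respectively,
\[
M_7/\spin{3},\qquad M_8/\spin{3},\qquad M_7/L_0,\qquad M_8/L_t\ \ (t\geq0),\qquad M_8 .
\]
Their rational cohomology rings need two generators, while that of a compact rank one symmetric space needs one. The $12$-dimensional space $\Sp{3}/\Sp{1}^3$ has $b_2=0$, but $b_2(M_7/L_0)=1$. A Bazaikin space has dimension $13$ and $b_7=0$ \cite{Baz}, but $b_7(M_8/L_t)=1$.
\end{proof}

\section{Non-simply connected examples}\label{sec:finite}

As in \cite{DDGR}, the obstruction is Synge's theorem: a closed manifold of $\sec>0$ is orientable if its dimension is odd, and is simply connected if it is orientable of even dimension.

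\begin{proof}[Proof of Theorem~\ref{theo:finite}]
Let $n\in\{3,4,7,8\}$, so that $\dim M_n=5,6,13,14$, respectively. The antipodal map $\sigma$ of $\sph(V)$ and the element $\gamma=\exp(2\pi e_1e_2/\ell)$ are commuting isometries of $(M_n,q)$. Since $e_1e_2$ is a complex structure on $W$, the group $\langle\gamma\rangle\cong\Z_\ell$ acts freely on $\sph(W)$. The map $\sigma$ is the identity on that factor and has no fixed points on $M_n$. So $\langle\sigma,\gamma\rangle\cong\Z_2\times\Z_\ell$ acts freely, and the quotient has $\Ric_2>0$.

The map $\gamma$ preserves orientation, and $\sigma$ does so exactly when $n$ is even. Thus the quotient is non-orientable of odd dimension if $n$ is odd. If $n$ is even, it is orientable, of even dimension, and not simply connected. In both cases Synge's theorem excludes $\sec>0$.
\end{proof}

\begin{remark}
For $\ell=2$ we have $\gamma=-1\in\spin{n}$, which acts as the antipodal map of $\sph(W)$. The four quotients are then $\RP^2\times\RP^3$, $\RP^3\times\RP^3$, $\RP^6\times\RP^7$ and $\RP^7\times\RP^7$.
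\end{remark}

\end{document}
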